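# Numerable hypercovers, C-spaces, and the Brown–Gersten property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov proved that descent for disjoint covers and two-element numerable covers of topological spaces implies Čech descent for all numerable covers. We determine when the same two conditions imply descent for hypercovers: this happens over a space $X$ if and only if $X$ has the numerable form of Haver's property C. For arbitrary spaces, we show that hyperdescent amounts to one further condition, descent for the infinite join of a sequence of numerable covers. As an application, the ∞-topos of sheaves on a paracompact Hausdorff space is hypercomplete if and only if the space is a C-space. If the space is also first countable, this ∞-topos is Postnikov complete if and only if the space is locally finite-dimensional.

**Contents**

1. Introduction
2. Recollections on hypercompletions and joins
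3. Numerable covers and C-spaces
4. Cozero sites and numerable hypercovers
5. Main theorem
6. Application: sheaves on paracompact spaces
7. Examples
8. References

## 1. Introduction

We extend the Brown–Gersten property for topological spaces from covers to hypercovers and find the exact class of spaces on which the extension holds. In §1.1 we state the results for the site of all spaces, which are proved in §5. In §1.4 we state the consequences for sheaves on a single space, which are proved in §6. The sources of the method are discussed in §1.6.

### 1.1. Descent for hypercovers

Let $\mathsf{Top}$ be the site of topological spaces and numerable open covers. Consider two conditions on a simplicial presheaf $F$ on $\mathsf{Top}$, with all limits understood as homotopy limits.

- **(D)** The map $F(X)\to\prod_iF(U_i)$ is a weak equivalence for every cover of a space $X$ by pairwise disjoint open sets $U_i$, including the empty cover of $\emptyset$.
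- **(MV)** The map $F(X)\to F(U)\times_{F(U\cap V)}F(V)$ is a weak equivalence for every numerable cover $\{U,V\}$ of a space $X$.

The main theorem of Pavlov [2022, Theorems 1.6 and 4.8] says that (D) and (MV) imply Čech descent for all numerable covers. Its model, the theorem of Brown–Gersten [1973] on finite-dimensional Noetherian spaces, has a stronger conclusion. There, a local weak equivalence between Mayer–Vietoris presheaves is a weak equivalence on sections, which amounts to descent for all *hypercovers*. We ask when this stronger conclusion holds in topology.

The answer comes from infinite-dimensional dimension theory. A space is a *C-space* (Haver [1974], Addis–Gresham [1978]) if for every sequence of open covers $\mathcal U^0,\mathcal U^1,\dots$ there are disjoint open families $\mathcal V^n$ refining $\mathcal U^n$ whose union is a cover. Using numerable covers throughout gives *numerable C-spaces* (Definition 3.4). The two notions agree for paracompact Hausdorff spaces. A *numerable hypercover* is a hypercover by cozero sets whose matching maps are numerable covers (Definition 4.6).

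**Theorem 1.2.** For an arbitrary topological space $X$, the following are equivalent.

- (a) $X$ is a numerable C-space.
- (b) Every simplicial presheaf on $\mathsf{Top}$ satisfying (D) and (MV) satisfies descent for every numerable hypercover of $X$.
- (c) Every such presheaf satisfies descent for the inverse image of every numerable hypercover of $X$ under every continuous map $Y\to X$.
- (d) Every local weak equivalence $F\to F'$ between such presheaves induces a weak equivalence $F(X)\to F'(X)$.

*Proof.* Combine Theorem 3.3 with Theorems 5.3 and 5.5 for the site $\mathsf{Top}$. ∎

Every numerable cover of any space $Y$ is refined by an inverse image of the cover of a metric simplicial complex by the open stars of its vertices. Metric simplicial complexes are C-spaces (Example 7.1). Pavlov's theorem therefore corresponds to the case of (a)⇒(c) in which the hypercover is the Čech nerve of a star cover. We use that theorem as an input and do not reprove it.

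For spaces that are not numerable C-spaces a further condition is needed. One condition suffices, and it involves only intersections of members of ordinary covers.

- **(J)** For every sequence of numerable covers $\{U_i\}_{i\in I_n}$, $n\ge0$, of a space $X$, the map
$$F(X)\longrightarrow\operatorname*{holim}_{T}\ \prod_{(i_n)\in\prod_{n\in T}I_n}F\Bigl(\bigcap_{n\in T}U_{i_n}\Bigr)$$
is a weak equivalence, where $T$ runs over the poset of finite nonempty subsets of $\{0,1,2,\dots\}$.

**Theorem 1.3.** A simplicial presheaf on $\mathsf{Top}$ satisfies descent for all hypercovers of this site if and only if it satisfies (D), (MV), and (J).

*Proof.* Combine Theorem 3.3, Remark 4.4, Lemma 4.5, and Theorem 5.6. ∎

### 1.4. Hypercomplete spaces

Write $\mathsf{Sh}(X)$ for the ∞-topos of sheaves on a space $X$, with respect to all open covers. It is *hypercomplete* if equivalences are detected on stalks, or equivalently if Čech descent implies hyperdescent.

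Lurie [2009, Theorem 7.2.3.6 and Corollary 7.2.1.12] proved hypercompleteness for paracompact Hausdorff spaces of finite covering dimension, and Glass–Minichiello [2026a] gave a model-categorical proof. It also holds for CW-complexes, a result of Hoyois recalled in Haine [2026b, §A.1]. It fails for the Hilbert cube (Lurie [2009, §6.5.4]). Recent papers such as Harr [2023] and Land–Volpe [2026c] use hypercompleteness as a hypothesis and supply sufficient conditions for it. We know of no earlier topological characterization.

**Theorem 1.5.** For a paracompact Hausdorff space $X$, the ∞-topos $\mathsf{Sh}(X)$ is hypercomplete if and only if $X$ is a C-space. For a locally compact Hausdorff space $X$, it is hypercomplete if and only if all compact subsets of $X$ are C-spaces.

*Proof.* See Theorem 6.2 and Corollary 6.3. ∎

In particular, all countable-dimensional metrizable spaces are hypercomplete, and no strongly infinite-dimensional metrizable space is. Hypercompleteness passes neither to subspaces nor to binary products (§7).

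In the two positive cases recalled above, $\mathsf{Sh}(X)$ has the stronger property of Postnikov completeness. Theorem 6.4 shows that a metrizable space has this property only if it is locally finite-dimensional. Theorem 1.5 therefore cannot be obtained that way.

### 1.6. Sources of the method

The proof rests on two facts about infinite joins of covers. Every ∞-connected sheaf receives a map from such a join (Proposition 5.1). A join has a global section exactly when its sequence of covers admits a refinement as in the definition of a C-space (Proposition 5.2).

The closest precedent is the selection theorem of Uspenskij [1998]. It characterizes paracompact C-spaces by the existence of continuous selections for set-valued maps with open graph and aspherical values. The idea of spending one cover on each dimension comes from there, and Gutev [2018] organizes that argument by successive cones. Our results can be viewed as a counterpart for sheaves of homotopy types.

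Shrinking locally finite covers in order to solve lifting problems is also the method of Lurie [2009, §7.2.3]. The infinite join with its barycentric coordinates is due to Milnor [1956]. The sites in §4 are a variant of the numerable sites of Pavlov [2022, §5].

## 2. Recollections on hypercompletions and joins

From now on, presheaves take values in ∞-groupoids, and limits and colimits are ∞-categorical. All sites are small. In particular, $\mathsf{Top}$ consists of the spaces of cardinality at most $\kappa$, for an infinite cardinal $\kappa$ that can be taken as large as needed.

For a site $S$ given by a pretopology, $\mathsf{Sh}(S)$ is the ∞-topos of presheaves satisfying Čech descent for the covering families; see Dugger–Hollander–Isaksen [2004, Appendix A]. We write $X$ also for the sheafified representable presheaf of $X\in S$, and identify $\mathsf{Sh}(S)_{/X}$ with $\mathsf{Sh}(S/X)$. An object $F$ is *local* for a map $K\to X$ if $\operatorname{Map}(X,F)\to\operatorname{Map}(K,F)$ is an equivalence.

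**Definition 2.1.** A map of sheaves is *∞-connected* if it is a local weak equivalence, that is, if it induces isomorphisms on all homotopy sheaves. A sheaf $E$ is *∞-connected* if $E\to1$ is. A sheaf is *hypercomplete* if it is local for all ∞-connected maps. The ∞-topos is *hypercomplete* if all its objects are.

**Proposition 2.2.** (Lurie [2009, §6.5.2]; Dugger–Hollander–Isaksen [2004, Theorem 1.1].) Hypercomplete sheaves form a left exact localization $F\mapsto F^{\rm hyp}$ of $\mathsf{Sh}(S)$, which inverts precisely the ∞-connected maps. A presheaf is a hypercomplete sheaf if and only if it satisfies descent for all hypercovers in $S$.

Consequently, ∞-connected maps are stable under base change and passage to diagonals. If $E$ is ∞-connected and $K$ is a finite ∞-groupoid, then the constant map $E\to E^K$ is ∞-connected. Every ∞-connected map is an effective epimorphism.

**Lemma 2.3.** Suppose $f\colon F\to F'$ is an ∞-connected map in $\mathsf{Sh}(S)$ and $X\in S$. Suppose that for every ∞-connected map $E\to X$ there is a map $K\to E$ such that $F$ and $F'$ are local for the composite $K\to X$. Then $F(X)\to F'(X)$ is an equivalence.

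*Proof.* Given $x\in F'(X)$, apply the hypothesis to $E=X\times_{F'}F$. The restriction of $x$ to $K$ lifts to $F$. Since $F$ is local, this lift extends to some $y\in F(X)$. Since $F'$ is local, $f(y)\simeq x$. Thus $F(X)\to F'(X)$ is surjective on $\pi_0$.

Local objects are closed under limits, so the diagonal $F\to F\times_{F'}F$ satisfies the same hypotheses as $f$. Hence all iterated diagonals of $F(X)\to F'(X)$ are surjective on $\pi_0$. A map of ∞-groupoids with this property is an equivalence (Lurie [2009, Proposition 6.5.1.18]). ∎

**Definition 2.4.** The *join* $A*B$ of two objects of an ∞-topos is the pushout of $A\leftarrow A\times B\to B$. Given objects $E_0,E_1,\dots$, put $J_{-1}=\emptyset$ and $J_n=J_{n-1}*E_n$. The *join of the sequence* is $\operatorname{colim}_nJ_n$.

**Remark 2.5.** Joins are preserved by functors that preserve colimits and finite products, such as sheafification and restriction to a slice. Since products distribute over colimits, the join of a sequence is
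$$\operatorname*{colim}_T\ \prod_{n\in T}E_n,$$
where $T$ runs over finite nonempty sets of indices and the transition maps are projections.

If the $E_n$ are sets, their join is naturally modeled by an ordered simplicial complex. Its vertex set is $\coprod_nE_n$, and its simplices have at most one vertex in each $E_n$, ordered by $n$. This complex is $(m-1)$-connected if at least $m+1$ of the sets are nonempty. It is empty or contractible if each set has at most one element.

## 3. Numerable covers and C-spaces

This section contains the point-set topology used in the proof. No separation axioms are assumed.

**Definition 3.1.** An open cover $\{U_i\}_{i\in I}$ is *numerable* if there is a locally finite partition of unity $\{f_i\}_{i\in I}$ such that the closed support of $f_i$ lies in $U_i$. A *cozero set* is a set $\{f>0\}$ for a continuous function $f$ with values in $[0,1]$.

**Remark 3.2.** We use the following standard facts; see Pavlov [2022, §3] for background and equivalent definitions.

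- Numerable covers are stable under inverse images and coarsening, and each is refined by a numerable cover by cozero sets.
- Every open cover of a paracompact Hausdorff space, in particular of a metric space, is numerable.
- If $\{U_i\}$ is a numerable cover of $X$ and $\{V_{ij}\}_j$ is a numerable cover of $U_i$ for each $i$, then $\{V_{ij}\}_{i,j}$ is numerable. To see this, multiply the partitions of unity and extend by zero. In particular, finitely many numerable covers have a common numerable refinement.
- Cozero sets are stable under inverse images and finite intersections. A cozero subset of a cozero set is a cozero set.

**Theorem 3.3.** (Pavlov [2022, Theorem 1.6].) A presheaf on $\mathsf{Top}$ satisfies Čech descent for all numerable covers if and only if it satisfies (D) and (MV).

**Definition 3.4.** Let $\mathcal U^\bullet=(\mathcal U^n)_{n\ge0}$ be a sequence of families of open subsets of $X$. A *C-refinement* of $\mathcal U^\bullet$ is a sequence of families $\mathcal V^n$ of open sets such that

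- the members of each $\mathcal V^n$ are pairwise disjoint;
- every member of $\mathcal V^n$ lies in a member of $\mathcal U^n$;
- the families $\mathcal V^n$ together form a numerable cover of $X$.

The space $X$ is a *numerable C-space* if every sequence of numerable covers of $X$ has a C-refinement.

The next lemma adapts the usual proof that property C passes to $F_\sigma$-subsets of paracompact spaces.

**Lemma 3.5.** A cozero subset $U$ of a numerable C-space $X$ is a numerable C-space.

*Proof.* Write $U=\{f>0\}$. Given a sequence of numerable covers of $U$, reindex it as $\mathcal U^{k,n}$ with $k\ge1$ and $n\ge0$. The cover $\{U,\{f<1/k\}\}$ of $X$ is numerable, being pulled back from $[0,1]$. Hence adjoining $\{f<1/k\}$ to $\mathcal U^{k,n}$ gives a numerable cover of $X$. For each fixed $k$, choose a C-refinement $(\mathcal V^{k,n})_n$ of this sequence of covers.

Let $\mathcal W^{k,n}$ consist of the nonempty intersections of members of $\mathcal V^{k,n}$ with $U_k=\{f>1/k\}$. This family is disjoint, and each of its members lies in a member of $\mathcal U^{k,n}$. For fixed $k$, the families $\mathcal W^{k,n}$ together form a numerable cover of $U_k$. The cover $\{U_k\}$ of $U$ is numerable, being pulled back from $(0,1]$. Thus all the $\mathcal W^{k,n}$ together form a numerable cover of $U$. ∎

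For a set $I$, let $M(I)$ be the metric space of nonnegative vectors of norm $1$ in $\ell^1(I)$. The following lemma lets us shrink a cover infinitely many times and still retain a cover. Comparing a partition of unity with its maximum is a device of Mather; see Pavlov [2022, Proposition 3.8].

**Lemma 3.6.** Suppose $\mathcal U=\{U_i\}_{i\in I}$ is a numerable cover of $X$. There are numerable covers $\mathcal U(t)=\{U_i(t)\}_{i\in I}$ by cozero sets, for $0<t<1$, such that the following hold whenever $s<t$.

- (i) $U_i(t)\subset U_i(s)\subset U_i$ for all $i$.
- (ii) There is a numerable cover of $X$ each of whose members $W$ admits a finite set $B\subset I$ with
$$W\subset U_i(s)\ \text{ for } i\in B,\qquad W\cap U_i(t)=\emptyset\ \text{ for } i\notin B.$$

*Proof.* A partition of unity as in Definition 3.1 defines a continuous map $f\colon X\to M(I)$. The function $\mu(a)=\max_ia_i$ on $M(I)$ is positive and $1$-Lipschitz. For $0<t<1$, the open sets $M_i(t)=\{a\mid a_i>t\mu(a)\}$ cover $M(I)$. Put $U_i(t)=f^{-1}M_i(t)$. These form numerable covers by cozero sets, and (i) holds.

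For (ii), let $a\in M(I)$ and set
$$r=(s+t)/2,\qquad\varepsilon=(t-s)\mu(a)/4,\qquad B=\{i\mid a_i>r\mu(a)\}.$$
The set $B$ is finite. If $\|b-a\|<\varepsilon$, then
$$b_i-s\mu(b)>(r-s)\mu(a)-2\varepsilon=0\quad(i\in B),$$
$$b_i-t\mu(b)<(r-t)\mu(a)+2\varepsilon=0\quad(i\notin B).$$
As $a$ varies, these balls cover $M(I)$. Their inverse images under $f$ form the required cover. ∎

Given spaces $Y$ and $P$ over a space $B$, let $\Gamma(Y,P)$ be the simplicial set whose $k$-simplices are the continuous maps $Y\times\mathbf\Delta^k\to P$ over $B$. Here $\mathbf\Delta^k$ is the topological simplex. This is a Kan complex, because topological horns are retracts of simplices. The next lemma is essentially due to Dold [1963] and Segal [1968, §4].

**Lemma 3.7.** The functor $\Gamma(-,P)$ satisfies Čech descent for every numerable cover of a space over $B$.

*Proof.* Consider the presheaf on $\mathsf{Top}$ sending $Y$ to the coproduct of $\Gamma(Y,P)$ over all continuous maps $Y\to B$. It maps to the sheaf of sets represented by $B$. Hence its descent map for a cover of $Y$ is the coproduct, over all $Y\to B$, of the descent maps of $\Gamma(-,P)$. By Theorem 3.3, it suffices to treat disjoint covers and numerable covers $Y=U\cup V$. The first case is immediate.

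In the second case, let $Z$ be the double mapping cylinder of $U\leftarrow U\cap V\to V$. Write its points as $[y,t]$, where $y\in U$ if $t<1$ and $y\in V$ if $t>0$. Products with $\mathbf\Delta^k$ preserve quotient maps, so
$$\Gamma(Z,P)=\Gamma(U,P)\times_{\Gamma(U\cap V,P)}\Gamma(U\cap V,P)^{\Delta^1}\times_{\Gamma(U\cap V,P)}\Gamma(V,P).$$
This is the required homotopy pullback. The functor $\Gamma(-,P)$ turns homotopies over $B$ into simplicial homotopies, so it remains to show that $Z\to Y$ is a homotopy equivalence over $Y$.

Choose $\lambda\colon Y\to[0,1]$ with $\operatorname{supp}\lambda\subset V$ and $\operatorname{supp}(1-\lambda)\subset U$. A section of $Z\to Y$ and a deformation of $Z$ onto it are given by
$$y\mapsto[y,\lambda(y)],\qquad([y,t],u)\mapsto[y,(1-u)t+u\lambda(y)].$$
Both maps are continuous over each of the open sets $U\cap V$, $Y\setminus\operatorname{supp}\lambda$, and $Y\setminus\operatorname{supp}(1-\lambda)$. These sets cover $Y$. ∎

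## 4. Cozero sites and numerable hypercovers

We treat $\mathsf{Top}$ and the small site of a paracompact space simultaneously. Open subsets of a paracompact space need not be paracompact, so we modify Pavlov [2022, Definition 5.1] by asking for lifts of cozero sets only.

**Definition 4.1.** A *cozero site* is a small category $S$ with a functor $X\mapsto|X|$ to topological spaces, subject to the following condition. For every $X\in S$ and every cozero set $U\subset|X|$, there is a monomorphism $X_U\to X$ lying over the inclusion $U\to|X|$, through which every morphism $Y\to X$ that maps $|Y|$ into $U$ factors.

The covering families are, up to isomorphism, the families $\{X_{U_i}\to X\}$, where $\{U_i\}$ is a numerable cover of $|X|$ by cozero sets.

The base change of $X_U$ along $g\colon Y\to X$ is $Y_{g^{-1}U}$. By Remark 3.2, the covering families therefore form a pretopology.

**Example 4.2.** The site $\mathsf{Top}$ is a cozero site, since restricting to covers by cozero sets does not change its topology. For any space $B$, the poset $\mathsf{Coz}(B)$ of cozero subsets is a cozero site. Further examples are sites of metrizable spaces or of metrizable Banach manifolds, with all open covers, and slices of cozero sites.

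In the rest of this section and in §5, $S$ is a cozero site and $X$ is an object of $S$.

**Definition 4.3.** For an open set $U\subset|X|$, let $[U]$ be the subterminal sheaf on $S/X$ whose value on $Y\to X$ is a point if $|Y|$ maps into $U$ and is empty otherwise. For a family $\mathcal U=\{U_i\}$ of open sets, put $[\mathcal U]=\coprod_i[U_i]$, with the coproduct taken in $\mathsf{Sh}(S/X)$. For a sequence $\mathcal U^\bullet$ of families, let $J(\mathcal U^\bullet)$ be the join of the sequence $[\mathcal U^0],[\mathcal U^1],\dots$.

**Remark 4.4.** We have $[U]\times[V]=[U\cap V]$, and $[\emptyset]$ is the initial sheaf. If $U$ is a cozero set, then $[U]$ is represented by $X_U$. For $S=\mathsf{Top}$, every $[U]$ is representable. By Remark 2.5, condition (J) for a sheaf on $\mathsf{Top}$ thus says that it is local for the maps $J(\mathcal U^\bullet)\to X$.

A map $N\to1$ in $\mathsf{Sh}(S/X)$ is an effective epimorphism if and only if the objects on which $N$ has a section form a covering sieve. Equivalently, there is a map $[\mathcal U]\to N$ for some numerable cover $\mathcal U$ of $|X|$.

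Write $\mathcal U^n=\{U_i\}_{i\in I_n}$ with disjoint index sets, and put
$$I_n(Y)=\{i\in I_n\mid |Y|\text{ maps into }U_i\}.$$
Then $J(\mathcal U^\bullet)$ is the sheafification of the simplicial presheaf $J^{\rm pre}$ that sends $Y\to X$ to the ordered simplicial complex of Remark 2.5 for the sets $I_n(Y)$.

**Lemma 4.5.** If $\mathcal U^0,\dots,\mathcal U^m$ are numerable covers of $|X|$, then $\tau_{\le m-1}J(\mathcal U^\bullet)\simeq1$. If all $\mathcal U^n$ are numerable covers, then $J(\mathcal U^\bullet)$ is ∞-connected.

*Proof.* The objects $Y$ for which $I_0(Y),\dots,I_m(Y)$ are all nonempty form a covering sieve, because the first $m+1$ covers have a common numerable refinement. On this sieve, $J^{\rm pre}$ takes $(m-1)$-connected values. ∎

**Definition 4.6.** A *numerable hypercover* $H$ of a space $B$ is a hypercover of the terminal object of $\mathsf{Coz}(B)$. Explicitly, it consists of a simplicial set $A$ and a cozero set $U_a\subset B$ for every simplex $a$, such that

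- $U_a\subset U_{\theta^*a}$ for every simplicial operator $\theta$;
- for every $n\ge0$ and every $b\colon\partial\Delta^n\to A$, the sets $U_a$ with $a\in A_n$ and $\partial a=b$ form a numerable cover of $U_b$.

Here $U_b$ is the intersection of the sets assigned to the faces of $b$, and $U_b=B$ when $n=0$.

Numerable hypercovers are stable under inverse images. If $B=|X|$, the objects $X_{U_a}$ form a hypercover of $X$ in $S$. A sheaf $F$ *satisfies descent for $H$* if
$$F(X)\to\lim_{[n]\in\Delta}\ \prod_{a\in A_n}F(X_{U_a})$$
is an equivalence. Equivalently, $F$ is local for $[H]\to X$, where $[H]=\operatorname{colim}_{[n]}\coprod_{a\in A_n}[U_a]$.

**Lemma 4.7.** For every sequence $\mathcal U^\bullet$ of numerable covers of $|X|$ by cozero sets, there is a numerable hypercover $H$ of $|X|$ with a map $[H]\to J(\mathcal U^\bullet)$ in $\mathsf{Sh}(S/X)$.

*Proof.* Build $A$ by skeleta, starting with $A^{(-1)}=\emptyset$. For every $b\colon\partial\Delta^n\to A^{(n-1)}$ and every $i\in I_n$, attach an $n$-simplex along $b$ and assign to it the set $U_b\cap U_i$. A degenerate simplex receives the same set as the nondegenerate simplex it comes from. Every map $b\colon\partial\Delta^n\to A$ lands in $A^{(n-1)}$, and $\{U_b\cap U_i\}_{i\in I_n}$ is a numerable cover of $U_b$. So this defines a numerable hypercover $H$.

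The skeletal filtration writes $[H]$ as $\operatorname{colim}_nH_n$, where $H_{-1}=\emptyset$ and $H_n$ is the pushout of
$$H_{n-1}\leftarrow N_n\times\partial\Delta^n\to N_n,\qquad N_n=\coprod_{(b,i)}[U_b\cap U_i].$$
There is a map $N_n\to[\mathcal U^n]$ that forgets $b$. Together with a map $H_{n-1}\to J_{n-1}$, it induces a map from this span to the span
$$J_{n-1}\leftarrow J_{n-1}\times[\mathcal U^n]\to[\mathcal U^n],$$
where $J_n$ denotes the partial join. Taking pushouts extends $H_{n-1}\to J_{n-1}$ to $H_n\to J_n$. Now pass to the colimit. ∎

## 5. Main theorem

Proposition 5.1 reduces questions about ∞-connected sheaves to joins of covers. Proposition 5.2 decides when a join has a section. Combined with Lemma 2.3, they yield Theorems 5.3, 5.5, and 5.6.

The difficulty in the first step is that $[U]$ is not a constant sheaf near the boundary of $U$. Maps out of a finite join therefore need not be locally null, even if the target is ∞-connected. Lemma 3.6 resolves this: the map from a shrunken cover to the original one factors locally through a constant finite sheaf.

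**Proposition 5.1.** For every ∞-connected object $E$ of $\mathsf{Sh}(S/X)$, there is a sequence of numerable covers of $|X|$ by cozero sets whose join admits a map to $E$.

*Proof.* Fix numbers $0<t_{-1}<t_0<t_1<\dots<1/2$. We construct numerable covers $\mathcal U^n$ inductively, each equipped with shrinkings $\mathcal U^n(t)$ as in Lemma 3.6. Write
$$J_n(t)=[\mathcal U^0(t)]*\dots*[\mathcal U^n(t)],\qquad J_{-1}(t)=\emptyset.$$
For $s<t$, the inclusions induce maps $J_n(t)\to J_n(s)$. Along with the covers we construct maps
$$\varphi_n\colon J_n(t_n)\to E$$
such that $\varphi_n$ and $\varphi_{n-1}$ have homotopic restrictions to $J_{n-1}(t_n)$. The map $\varphi_{-1}$ is unique.

Suppose $\mathcal U^0,\dots,\mathcal U^{n-1}$ and $\varphi_{n-1}$ are given. Put $s=t_{n-1}$ and $t=t_n$, and let $\psi\colon J_{n-1}(t)\to E$ be the restriction of $\varphi_{n-1}$. Let $N$ be the fiber over $\psi$ of the constant map
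$$E\to E^{J_{n-1}(t)}$$
to the internal mapping object. A map $Z\to N$ consists of a map $Z\to E$ and a homotopy between the two resulting maps $J_{n-1}(t)\times Z\to E$. In other words, it is an extension of $\psi$ to $J_{n-1}(t)*Z$.

We claim that $N\to1$ is an effective epimorphism. Apply Lemma 3.6(ii) to $\mathcal U^0,\dots,\mathcal U^{n-1}$ and take a common numerable refinement of the resulting covers. It suffices to prove the claim in the slice over $[W]$ for each member $W$ of this refinement. The formation of $N$ commutes with restriction to that slice.

For each $k<n$ we have a finite set $B_k\subset I_k$ such that, over $[W]$, the sheaf $[U_i(t)]$ is initial for $i\in I_k\setminus B_k$ and the sheaf $[U_i(s)]$ is terminal for $i\in B_k$. Over $[W]$, the map $[\mathcal U^k(t)]\to[\mathcal U^k(s)]$ therefore factors as
$$[\mathcal U^k(t)]=\coprod_{i\in B_k}[U_i(t)]\longrightarrow\coprod_{i\in B_k}1=\coprod_{i\in B_k}[U_i(s)]\longrightarrow[\mathcal U^k(s)].$$
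Taking joins, $J_{n-1}(t)\to J_{n-1}(s)$ factors over $[W]$ through the constant sheaf on the finite ∞-groupoid $K=B_0*\dots*B_{n-1}$. Hence $\psi$ factors there through a map $\chi\colon K\to E$.

The map $E\to E^K$ is ∞-connected by Proposition 2.2. Its fiber over $\chi$ thus maps to $[W]$ by an effective epimorphism. Restriction along $J_{n-1}(t)\to K$ maps this fiber to $N$. This proves the claim.

By Remark 4.4, there is a numerable cover $\mathcal U^n$ with a map $[\mathcal U^n]\to N$. Choose its shrinkings. The composite $[\mathcal U^n(t_n)]\to[\mathcal U^n]\to N$ gives an extension $\varphi_n$ of $\psi$, which completes the induction.

Finally, restrict each $\varphi_n$ to $J_n(1/2)$. Consecutive restrictions are compatible up to homotopy. This suffices to define a map out of the sequential colimit $\operatorname{colim}_nJ_n(1/2)$, which is the join of the covers $\mathcal U^n(1/2)$. ∎

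In the next statement the families need not be covers, and may be empty.

**Proposition 5.2.** Suppose $\mathcal U^\bullet$ is a sequence of families of open subsets of $|X|$. The sheaf $J(\mathcal U^\bullet)$ has a global section if and only if $\mathcal U^\bullet$ has a C-refinement.

*Proof.* Suppose $\mathcal V^\bullet$ is a C-refinement. Choosing a member of $\mathcal U^n$ containing each member of $\mathcal V^n$ gives a map $J(\mathcal V^\bullet)\to J(\mathcal U^\bullet)$. Since $\mathcal V^n$ is disjoint and $[\emptyset]$ is initial, the diagonal of $[\mathcal V^n]$ is an equivalence. Thus $[\mathcal V^n]$ is subterminal, and we can regard it as a sieve on $X$.

By Remark 2.5, the join of these sieves in presheaves is their union. The union is a covering sieve, because the $\mathcal V^n$ together form a numerable cover. Hence $J(\mathcal V^\bullet)\simeq1$, and we obtain a section.

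For the converse, write $\mathcal U^n=\{U_i\}_{i\in I_n}$ and $I=\coprod_nI_n$. Let $P\subset|X|\times M(I)$ be the subspace of pairs $(x,a)$ such that

- $a$ has at most one nonzero coordinate in each $I_n$;
- $x\in U_i$ whenever $a_i>0$.

Regard $P$ as a space over $|X|$. By Lemma 3.7, $G(Y)=\Gamma(|Y|,P)$ is a sheaf on $S/X$.

Define a map of simplicial presheaves $J^{\rm pre}\to G$ as follows. Over $g\colon Y\to X$, send the simplex $(i_0,\dots,i_k)$ to
$$|Y|\times\mathbf\Delta^k\to P,\qquad(y,z)\mapsto\Bigl(g(y),\sum_jz_je_{i_j}\Bigr),$$
where the $e_i$ are the basis vectors of $\ell^1(I)$. Since $G$ is a sheaf, this map factors through $J(\mathcal U^\bullet)$.

If $J(\mathcal U^\bullet)$ has a global section, then $G(X)$ is nonempty. A vertex of $G(X)$ is a continuous section $x\mapsto(x,a(x))$ of $P\to|X|$. Put $V_i=\{x\mid a_i(x)>0\}$. By the definition of $P$, we have $V_i\subset U_i$, and each family $\{V_i\}_{i\in I_n}$ is disjoint. The family $\{V_i\}_{i\in I}$ is the inverse image of an open cover of the metric space $M(I)$, so it is a numerable cover. ∎

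**Theorem 5.3.** For an object $X$ of a cozero site $S$, the following are equivalent.

1. $|X|$ is a numerable C-space.
2. Every ∞-connected map $E\to X$ in $\mathsf{Sh}(S)$ has a section.
3. Every ∞-connected map $F\to F'$ in $\mathsf{Sh}(S)$ induces an equivalence $F(X)\to F'(X)$.

*Proof.* Assume (1). By Proposition 5.1, $E$ receives a map over $X$ from a join of numerable covers. This join has a section by Proposition 5.2, which gives (2).

Assume (2). The join of any sequence of numerable covers is ∞-connected by Lemma 4.5, so it has a section. Proposition 5.2 gives (1).

Lemma 2.3 with $K=X$ shows that (2) implies (3). Applying (3) to $E\to X$ and lifting the identity of $X$ gives (2). ∎

**Corollary 5.4.** The ∞-topos $\mathsf{Sh}(S)$ is hypercomplete if and only if $|X|$ is a numerable C-space for all $X\in S$. For any space $B$, the ∞-topos $\mathsf{Sh}(\mathsf{Coz}(B))$ is hypercomplete if and only if $B$ is a numerable C-space.

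*Proof.* The first statement is the equivalence of (1) and (3), for all $X$. The second then follows from Lemma 3.5. ∎

**Theorem 5.5.** Suppose $X$ is an object of a cozero site $S$.

- (i) If $H$ is a numerable hypercover of a numerable C-space $B$ and $g\colon|X|\to B$ is continuous, then every sheaf on $S$ satisfies descent for $g^{-1}H$.
- (ii) If $|X|$ is not a numerable C-space, then some sheaf on $S$ fails descent for some numerable hypercover of $|X|$.

*Proof.* (i) Let $F$ be a sheaf on $S$. Inverse images preserve cozero sets, intersections, and numerable covers, so $U\mapsto F(X_{g^{-1}U})$ is a sheaf on $\mathsf{Coz}(B)$. It is hypercomplete by Corollary 5.4, and so satisfies descent for $H$ by Proposition 2.2. This is the descent condition for $F$ and $g^{-1}H$.

(ii) Choose a sequence $\mathcal U^\bullet$ of numerable covers with no C-refinement. After refining them, we may assume that they consist of cozero sets. Lemma 4.7 provides a numerable hypercover $H$ and a map $[H]\to J=J(\mathcal U^\bullet)$ over $X$.

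Suppose both sheaves $J$ and $X$ on $S$ were local for $[H]\to X$. Locality of $J$ would extend $[H]\to J$ to a map $X\to J$. Locality of $X$ would show that this map is a section of $J\to X$. This contradicts Proposition 5.2. ∎

**Theorem 5.6.** For a sheaf $F$ on a cozero site $S$, the following are equivalent.

1. $F$ satisfies descent for all hypercovers in $S$.
2. For every $X\in S$, the sheaf $F$ satisfies descent for all numerable hypercovers of $|X|$.
3. For every $X\in S$ and every sequence $\mathcal U^\bullet$ of numerable covers of $|X|$ by cozero sets, $F$ is local for $J(\mathcal U^\bullet)\to X$.

*Proof.* By Proposition 2.2, (1) says that $F$ is hypercomplete. It implies (2), and it implies (3) by Lemma 4.5. In particular, $F^{\rm hyp}$ satisfies (2) and (3).

For every ∞-connected map $E\to X$, Proposition 5.1 and Lemma 4.7 give maps
$$[H]\to J(\mathcal U^\bullet)\to E$$
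over $X$. Apply Lemma 2.3 to $F\to F^{\rm hyp}$, with $K=[H]$ if (2) holds and with $K=J(\mathcal U^\bullet)$ if (3) holds. In either case $F(X)\to F^{\rm hyp}(X)$ is an equivalence for every $X$. ∎

**Remark 5.7.** Descent conditions can be tested after applying corepresentable functors. Hence Theorems 1.3, 5.5(i), and 5.6 hold for presheaves with values in any complete ∞-category, such as spectra or unbounded cochain complexes. The necessity of property C uses sheaves of ∞-groupoids, and we do not claim it for stable coefficients.

## 6. Application: sheaves on paracompact spaces

We now pass to the usual ∞-topos $\mathsf{Sh}(X)$ of a topological space $X$. The following comparison is standard.

**Lemma 6.1.** If $X$ is paracompact Hausdorff, restriction gives an equivalence $\mathsf{Sh}(X)\to\mathsf{Sh}(\mathsf{Coz}(X))$.

*Proof.* Cozero sets form a basis of $X$ closed under finite intersections. They are $F_\sigma$-sets, hence paracompact (Michael [1953]), so all their open covers are numerable.

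Restriction of presheaves preserves sheaves. It also sends a covering sieve of an open set to a locally surjective monomorphism, so its fully faithful right adjoint, the right Kan extension, preserves sheaves too. Finally, restriction is conservative on sheaves, because every open set has a cover whose Čech nerve consists of cozero sets. A conservative functor with a fully faithful right adjoint is an equivalence. ∎

**Theorem 6.2.** For a paracompact Hausdorff space $X$, the ∞-topos $\mathsf{Sh}(X)$ is hypercomplete if and only if $X$ is a C-space.

*Proof.* All open covers of $X$ are numerable, so $X$ is a C-space exactly when it is a numerable C-space. Apply Lemma 6.1 and Corollary 5.4. ∎

**Corollary 6.3.** For a locally compact Hausdorff space $X$, the ∞-topos $\mathsf{Sh}(X)$ is hypercomplete if and only if every compact subset of $X$ is a C-space.

*Proof.* Suppose $\mathsf{Sh}(X)$ is hypercomplete. Let $i\colon K\to X$ be the inclusion of a compact subset, and let $f$ be a stalkwise equivalence in $\mathsf{Sh}(K)$. The stalks of $i_*f$ are those of $f$ at points of $K$ and are trivial elsewhere, so $i_*f$ is an equivalence. Every open subset of $K$ is cut out by an open subset of $X$, so $f$ is an equivalence. By Theorem 6.2, $K$ is a C-space.

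Conversely, suppose all compact subsets are C-spaces. Cover $X$ by open sets $V$, each contained in a compact set $K$. Each $\mathsf{Sh}(V)$ is hypercomplete, being a slice of $\mathsf{Sh}(K)$. Thus an ∞-connected map in $\mathsf{Sh}(X)$ is an equivalence over every member of an open cover, and hence is an equivalence. ∎

An ∞-topos $\mathcal X$ is *Postnikov complete* if the truncation functors induce an equivalence $\mathcal X\to\lim_k\tau_{\le k}\mathcal X$. Proposition 5.2, applied to finite joins, also decides when this holds for a first countable paracompact space.

**Theorem 6.4.** Suppose $X$ is first countable, paracompact, and Hausdorff. Then $\mathsf{Sh}(X)$ is Postnikov complete if and only if every point has a closed neighborhood of finite covering dimension.

*Proof.* Sufficiency follows from Lurie [2009, Theorem 7.2.3.6 and Proposition 7.2.1.10], which gives Postnikov completeness for paracompact Hausdorff spaces of finite covering dimension. The property passes to open subsets. It is also local, because $\mathsf{Sh}(X)$ is the limit of the sheaf categories over the Čech nerve of an open cover, and restriction commutes with truncation.

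For necessity, suppose that $\mathsf{Sh}(X)$ is Postnikov complete and that $x$ has no finite-dimensional closed neighborhood. Choose a neighborhood basis $O_0,O_1,\dots$ at $x$ consisting of cozero sets, and closed neighborhoods $C_n\subset O_n$ of $x$. Since $\dim C_n>n$, there is an open cover $\mathcal W^n$ of $X$ whose trace on $C_n$ has no open refinement of multiplicity at most $n+1$.

Let $E_n$ be the join of $n+1$ copies of $[\mathcal W^n]$, viewed in $\mathsf{Sh}(X)$ via Lemma 6.1. By Lemma 4.5, $\tau_{\le n-1}E_n\simeq1$. By Proposition 5.2, a section of $E_n$ over $O_n$ would give a cover of $O_n$ by $n+1$ disjoint families refining $\mathcal W^n$. Its trace on $C_n$ would have multiplicity at most $n+1$. Hence $E_n(O_n)$ is empty.

Put $Y_k=\tau_{\le k}(E_0\times\dots\times E_k)$. Truncation preserves finite products, so $\tau_{\le k}Y_{k+1}\simeq Y_k$. By Postnikov completeness, $(Y_k)$ is the Postnikov tower of a sheaf $Y$, and the projections $Y_k\to\tau_{\le k}E_n$ for $k\ge n$ come from maps $Y\to E_n$.

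Since $\tau_{\le-1}Y\simeq1$, the sheaf $Y$ has a section near $x$, and hence over some $O_n$. Then $E_n(O_n)$ is nonempty, a contradiction. ∎

First countability cannot be omitted, since all CW-complexes are Postnikov complete (see Haine [2026b, §A.1]).

## 7. Examples

Theorem 6.2 translates classical results of dimension theory into statements about descent. A general reference for the facts quoted here is Engelking [1995, Chapter 6]. We call a space $X$ hypercomplete if $\mathsf{Sh}(X)$ is.

**Example 7.1.** A metrizable space that is a countable union of finite-dimensional subspaces is a C-space (Addis–Gresham [1978]), and hence is hypercomplete. The subspaces need not be closed. This class includes all simplicial complexes with the metric topology. It also includes the one-point compactification of $\coprod_n[0,1]^n$, which is not Postnikov complete by Theorem 6.4.

**Example 7.2.** A metrizable space is *strongly infinite-dimensional* if some sequence of two-element open covers has no C-refinement. No such space is hypercomplete: the join of that sequence has contractible stalks and no global section. For the Hilbert cube one can take the covers $\{x_n<1\},\{x_n>0\}$. By Theorems 1.2 and 1.3, condition (J) therefore does not follow from (D) and (MV).

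**Example 7.3.** The compact metrizable space of Pol [1981] is a C-space that contains a strongly infinite-dimensional, totally disconnected subspace. Thus a hypercomplete compact space need not be countable-dimensional, and a subspace of a hypercomplete space need not be hypercomplete.

**Example 7.4.** Van Mill–Pol [2006] constructed a separable, completely metrizable C-space $X$ whose square is strongly infinite-dimensional. For this space, $\mathsf{Sh}(X)$ is hypercomplete and $\mathsf{Sh}(X\times X)$ is not.
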